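\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\point}{\par\medskip\noindent\refstepcounter{subsection}}
\newcommand{\bpoint}[1]{\point{\bf\thesubsection. #1.} }
\newcommand{\tpoint}[1]{\point{\bf\thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\point\thesubsection. {\em #1.} }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\pmin}{\mathbb{P}^1-\{0,1,\infty\}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Massey products on $\pi_1$ sections]{The Massey products that vanish on $\pi_1$ sections of $\mathbb P^1-\{0,1,\infty\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
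Let $w$ be a word of length $n$ in two letters, and substitute for the letters the Kummer classes of $z$ and $1-z$. For odd primes $\ell\geq n$, we determine the words whose Massey product in $H^2(G_k,\Z_\ell(n))$ contains $0$ for every field $k$ and every $z$. They form six explicit families, and their products vanish on all $\pi_1$ sections of $\pmin$. For every other word the product is not even defined at the generic point. The first such example is $\langle z,z,z,1-z,1-z\rangle$. The bound $\ell\geq n$ is optimal. We also give the classification with $\Q_\ell$ coefficients for all $\ell$, and with $\Z_2$ coefficients, and we extend Wickelgren's vanishing theorem to all odd primes.
\end{abstract}

\maketitle

\section{Introduction}

According to Grothendieck's section conjecture, the sections of $\pi_1(C)\to G_k$, for a hyperbolic curve $C$ over a number field $k$, should all come from rational points, possibly at infinity. One would therefore like to know which identities hold on all sections. For $C=\pmin$, the pro-$\ell$ abelianization of a section is a pair of classes $\xi_x,\xi_y$ in $H^1(G_k,\Z_\ell(1))$. For the section of a point $z$, these are the Kummer classes of $z$ and $1-z$. Ellenberg proposed to constrain such pairs by lifting them along the lower central series of the geometric fundamental group. The first constraint is the Steinberg relation $\xi_x\cup\xi_y=0$.

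The higher constraints involve Massey products. For a word $w=w_1\cdots w_n$ in the letters $x,y$, put
\[
\langle w\rangle=\langle\xi_{w_1},\ldots,\xi_{w_n}\rangle\subset H^2(G_k,\Z_\ell(n)).
\]
Wickelgren \cite{W1} proved that $\langle w\rangle$ contains $0$ when $w=x^ayx^b$ and $\ell>n$. This paper finds all the words with this property.

More precisely, call a factor (that is, a consecutive subword) of $w$ {\em mixed} if its first and last letters differ. Call $w$ {\em admissible} if any two of its mixed factors of the same even length are carried to one another by a combination of cyclic rotation, reversal, and the exchange of $x$ and $y$. Section \ref{secwords} lists the admissible words (Proposition \ref{list}). There are $O(n^2)$ of length $n$, and they include all factors of the periodic words $(x^ay)^\infty$, $(x^2y^2)^\infty$ and $(x^2yx^4y)^\infty$. Section \ref{seclifts} constructs the corresponding triangular representations and shows that other words have none. Section \ref{secapp} deduces the main result, Theorem \ref{main}:
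\begin{quote}
{\em Let $\ell\geq n$ be an odd prime. If $w$ is admissible, then $\langle w\rangle$ contains $0$ for every section over every field of characteristic different from $\ell$. If $w$ is not admissible, then $\langle w\rangle$ is undefined for the point $t$ over $\Q(t)$.}
\end{quote}
With $\Q_\ell$ coefficients this holds for all $\ell$ and $n$. Theorem \ref{small} treats the small primes. For every odd $\ell$ and every $n>\ell$ some admissible word fails, so the bound cannot be improved. The words $x^ayx^b$ work for all odd $\ell$. For $\ell=2$, exactly the alternating words work. For $3\leq\ell<n$ we show that admissibility is necessary, but we do not determine which admissible words survive.

After \cite{W1}, Wickelgren \cite{W2} added the words $yx^{n-2}y$, again for $\ell>n$. Guillou \cite{Gu} treated products of order at most $4$ in motivic cohomology, apart from the patterns $xxyy$ and $xyxy$. Efrat \cite{Ef} allowed arbitrary words, but obtained cocycles only in a quotient of the unipotent group, which retains the entries corresponding to factors with at most one $y$. This quotient is the whole group only for the words of \cite{W1}. Theorem \ref{main} says exactly when the missing entries can be supplied $\ell$-adically. Results with finite coefficients are discussed in Remark \ref{finite}.

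As in \cite{W1}, we map the fundamental group to triangular matrices and apply Dwyer's criterion \cite{Dw}. The additional step is to compute the obstruction to Galois equivariance. It is a difference of two coefficients of a cyclically invariant polynomial attached to $\zeta(3),\zeta(5),\ldots$. We evaluate the coefficients needed using a formula of Zagier \cite{Za} and Brown \cite{Br}.

Subsections \ref{notation}--\ref{motivic} and \ref{dwyer} fix notation and recall known results.

\section{The Galois action and admissible words}\label{secwords}

\bpoint{Notation}\label{notation}
For a polynomial $P$ in non-commuting variables $X,Y$ and a word $u$ in $x,y$, let $P[u]$ be the coefficient of the corresponding monomial. Put $N=X+Y$ and $Z=-N$. Reversal of monomials multiplies a Lie polynomial of degree $d$ by $(-1)^{d-1}$. An integer $1\leq d\leq n$ is a {\em period} of a word of length $n$ if the word has no mixed factor of length $d+1$. In particular $n$ is a period.

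\bpoint{The fundamental group}\label{pi}
Fix a prime $\ell$. Let $\Gamma=\pi_1(\operatorname{Spec}\Z[1/\ell])$, with cyclotomic character $\chi$. Let $\pi$ be the geometric pro-$\ell$ fundamental group of $\pmin$ at the standard tangential base point at $0$, with lower central series $[\pi]_j$. It is free on inertia generators $\gamma_0,\gamma_1$ at $0,1$, and $\nu=\gamma_0\gamma_1$ generates an inertia group at $\infty$. The action of $G_\Q$ factors through $\Gamma$, and
\[
g(\gamma_0)=\gamma_0^{\chi(g)},\qquad g(\gamma_1)=f_g^{-1}\gamma_1^{\chi(g)}f_g,\qquad f_g\in[\pi]_2 .
\]
The group $\Pi=\pi\rtimes\Gamma$ is a quotient of the fundamental group of $\pmin$ over $\Z[1/\ell]$. For each $\gamma\in\{\gamma_0,\gamma_1,\nu\}$, a tangential base point gives a section $s$ of $\Pi\to\Gamma$ with $s(g)\gamma s(g)^{-1}=\gamma^{\chi(g)}$. See \cite[XIII]{SGA}, \cite[\S15]{De} and \cite{Ih}.

Let $\xi_x,\xi_y:\Pi\to\Z_\ell(1)$ be the cocycles which vanish on $\Gamma$ and are dual to $\gamma_0,\gamma_1$. If $k$ is a field of characteristic different from $\ell$, a point $z\in k-\{0,1\}$ gives a homomorphism $G_k\to\Pi$. It pulls $\xi_x,\xi_y$ back to the Kummer classes of $z,1-z$; see \cite[\S3]{W1} and \cite{W2}.

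\bpoint{The motivic Lie algebra}\label{motivic}
Let $\fp$ be the completed free Lie algebra over $\Q_\ell$ on $X,Y$ in degree $1$. Let $\fu$ be the one on generators $\sigma_d$ of degree $d=3,5,7,\ldots$. The group $\Gm$ acts on both through the grading. There are Lie polynomials $\psi_d(X,Y)$ of degree $d$, with rational coefficients and $\psi_d[yx^{d-1}]=1$, having the following properties.

\smallskip
(M1) Let $\fu$ act on $\fp$ by $\sigma_d(X)=0$ and $\sigma_d(Y)=[Y,\psi_d]$. There is a continuous homomorphism
\[
\Pi\longrightarrow\bigl(\exp\fp\rtimes(\exp\fu\rtimes\Gm)\bigr)(\Q_\ell).
\]
It identifies $\exp\fp$ with the unipotent completion of $\pi$, with $\log\gamma_0\equiv X$ and $\log\gamma_1\equiv Y$ modulo higher degree. It maps $\Gamma$ to a Zariski dense subgroup of $\exp\fu\rtimes\Gm$, lifting $\chi$. This is the $\ell$-adic realization of \cite{DG}. The density rests on Soul\'e's theorem; see \cite{HM}.

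\smallskip
(M2) Each $\psi=\psi_d$ satisfies the relations of \cite[\S5]{Dr}:
\begin{gather*}
\psi(X,Y)+\psi(Y,X)=0,\qquad \psi(X,Y)+\psi(Y,Z)+\psi(Z,X)=0,\\
[Y,\psi(X,Y)]+[Z,\psi(X,Z)]=0.
\end{gather*}

(M3) If $d=2r+1$ and $a+b+1=r$, then $\psi_d[x(yx)^r]=-2$ and
\[
\psi_d[(yx)^a\,yxx\,(yx)^b]=-2\binom{2r}{2a+2}+2(1-4^{-r})\binom{2r}{2b+1}.
\]
These are \cite[Lemma 3.8 and Theorem 4.3]{Br} taken modulo products. The second is the motivic form of Zagier's evaluation \cite{Za}. Brown uses the form $dt/(1-t)$, so his coefficient of $\zeta^{\mathfrak m}(d)$ for a word with $j$ letters $y$ has been multiplied by $(-1)^{j-1}$.

\bpoint{The cyclic polynomials $F_m$}\label{cyclic}
We use the correspondence between special derivations and cyclic words \cite[\S6]{Dr}. Let $m=2r+2\geq4$, and put $\psi=\psi_{m-1}(X,Y)$ and $q=\psi_{m-1}(X,Z)$. By (M2), we have $[Y,\psi]=[N,q]$ and $q-\psi=\psi_{m-1}(Y,Z)$. Hence
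\begin{equation}\label{Fdef}
F=F_m:=Xq+Y(q-\psi)=qX+(q-\psi)Y.
\end{equation}
The equality of these two expressions says that $F[u]$ is invariant under rotation of $u$. It is invariant under reversal because $q$ and $\psi$ have odd degree. The formula $F=X\psi_{m-1}(X,Z)+Y\psi_{m-1}(Y,Z)$ shows that $F(Y,X)=F(X,Y)$, and together with (M2) that $F(Z,Y)=F(X,Y)$. Finally,
\begin{equation}\label{flip}
F[xu]-F[yu]=\psi[u].
\end{equation}

A cyclic word can be recorded by its {\em gaps}, the distances between successive letters $y$. It can also be cut between every two equal adjacent letters, which divides it into alternating {\em blocks}; this is Charlton's decomposition \cite{Ch}. Either cyclic sequence of lengths determines the word up to rotation and exchange of letters.

\tpoint{Lemma}\label{values}{\em Put $D(L)=(-1)^L\binom{m-2}{L-1}$.
\begin{enumerate}
\item $F_m$ vanishes on words with at most one $y$. Its value on the word with gaps $(L,m-L)$ is $D(L)$. Its value on the word with gaps $(L_1,L_2,L_3)$ is $\frac12(D(L_1)+D(L_2)+D(L_3))$.
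\item Its value on the word with blocks $(L,m-L)$, minus its value on the alternating word, is
\[
E(L)=\begin{cases}-2\binom{m-2}{L-1}&L\text{ odd},\\[2pt] -2(1-4^{-r})\binom{m-2}{L-1}&L\text{ even}.\end{cases}
\]
\item For $0<L,L'<m$, the numbers $D(L)$ and $E(L)$ are non-zero. Either of the equalities $D(L)=D(L')$, $E(L)=E(L')$ forces $L'\in\{L,m-L\}$.
\end{enumerate}}

\begin{proof}
(1) The part of $\psi$ of degree at most one in $Y$ is $\operatorname{ad}(X)^{m-2}Y$, and $F[x^m]=q[x^{m-1}]=0$. So (\ref{flip}) gives the first two assertions. Write $F[V]$ for the coefficient of the word whose letters $y$ occupy the set of positions $V$. Since $m$ is even, $F(X,Y)=F(X+Y,-Y)$, that is, $F[V]=\sum_{U\subset V}(-1)^{|U|}F[U]$. Taking $|V|=3$ gives the third assertion.

(2) Let $E'(L)=E'(m-L)$ be the difference in question. For $u=(yx)^ayxx(yx)^b$, the cyclic words $xu$ and $yu$ each have two blocks, one of which has length $2a+3$ and $2a+2$ respectively. By (\ref{flip}) and (M3),
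\[
E'(2a+3)-E'(2a+2)=E(2a+3)-E(2a+2)\qquad(0\leq a<r).
\]
Together with the symmetry $L\mapsto m-L$, this shows that $E'-E$ is constant. Taking $u=x(yx)^r$ in (\ref{flip}) gives $E'(1)=-2=E(1)$.

(3) This follows from the unimodality of the binomial coefficients, except for $E$ when $L$ and $L'$ have different parities. In that case note that $E(L)$ is an even integer for odd $L$. For even $L$ it is not, since $4^r\nmid\binom{2r}{L-1}$.
\end{proof}

\bpoint{Admissible words}\label{types}
For positive integers $L_i$, put
\[
[L_0,\ldots,L_k]=x^{L_0-1}\,y\,x^{L_1-1}\,y\cdots y\,x^{L_k-1}.
\]
Let $(L_0,\ldots,L_k)$ be the concatenation of alternating words of lengths $L_i$, each beginning with the last letter of the one before. This word is defined up to exchange of letters. For example, $(1,2,1)=xxyy$. We call these the {\em gap form} and the {\em block form}.

The entries $L_1,\ldots,L_{k-1}$ are {\em interior}. A {\em string} is a sequence of consecutive interior entries, and its {\em neighbours} are the two entries adjacent to it. The {\em type} of a mixed factor of even length $m$ is the cyclic sequence of gaps, respectively blocks, obtained by closing it up into a circle. The types which occur are exactly the following, where the entries of a type add up to $m$.

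\smallskip
{\em Gap form} ($k\geq1$). A mixed factor begins or ends with $y$. The {\em basic} type $(m)$ occurs if and only if $m\leq\max L_i$. The other types are $(s,e)$, where $s$ is a string and $e\geq2$ is at most the larger neighbour of $s$.

\smallskip
{\em Block form}. A factor of even length is mixed if and only if it contains an even number of cuts. The alternating type, which we again call {\em basic}, occurs if and only if $m\leq\max L_i$. The other types are $(s,e)$, where $s$ is a string with an odd number of entries and $e\geq2$ is at most the sum of the neighbours of $s$.

\tpoint{Proposition}\label{list}{\em The following are equivalent for a word $w$.
\begin{enumerate}
\item[(a)] $w$ is admissible.
\item[(b)] For every even $m\geq4$, the function $u\mapsto F_m[u]$ is constant on the mixed factors of $w$ of length $m$.
\item[(c)] Up to exchange of letters, $w$ is a factor of a word in one of the families
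\[
\begin{array}{rll}
\mathrm{I.}&[L+1,L,\ldots,L,L+1],&L\geq3,\\
\mathrm{II.}&[L+2,L,L+2],&L\geq3\text{ odd},\\
\mathrm{III.}&[4,5,3,5,\ldots,3,5,4],\\
\mathrm{IV.}&(L^*,L,\ldots,L,L^*),&L\geq2,\\
\mathrm{V.}&(1,3,5,\ldots,5,3,1),\\
\mathrm{VI.}&(1,5,3,\ldots,3,5,1).
\end{array}
\]
Here $L^*$ is the odd one of $L+1$ and $L+2$, and the repeated part has any positive length.
\end{enumerate}}

\begin{proof}
The symmetries in \ref{cyclic} give (a)$\Rightarrow$(b).

\smallskip
(b)$\Rightarrow$(c). Constant words are factors of words in family I, so assume that $w$ is not constant. If $w$ has no three equal consecutive letters, write it in block form. Its interior entries are then at least $2$.

Otherwise, up to symmetry, $w$ contains $xxxy$. The values of $F_4$ on $xxxy$, $xxyy$, $xyxy$ are $0,-1,2$. So $w$ has no two adjacent runs of length at least $2$, and no two adjacent interior runs of length $1$. Moving outwards from the run containing $xxx$, we see that every $y$ is isolated and that every interior run of $x$ has length at least $2$. In this case write $w$ in gap form. Its interior entries are at least $3$.

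If there are no interior entries, then $w$ is a factor of a word in family I or IV with $L$ large. So assume that there are some. Steps 1 and 2 apply to both forms.

\smallskip
{\em Step 1. If $L$ is an interior entry, then every entry is at most $L^*$.} Otherwise some entry is at least the even number $m=L^*+1$, so the basic type occurs in length $m$. The neighbour of $L$ on the side of that entry is either interior or is the entry itself. It is therefore large enough for the type $(L,m-L)$ to occur, as $m-L\in\{2,3\}$. This contradicts Lemma \ref{values}.

\smallskip
{\em Step 2. If $L<L'$ are adjacent interior entries, then $L=3$ and $L'=5$.} Both $(L,m-L)$ and $(L',m-L')$ occur for every even $m$ with $L'+2\leq m\leq L+L'$. In block form they also occur for $m=L+L'+1$, if it is even. In either form this range includes the even one of $L'+2$ and $L'+3$. By Lemma \ref{values}(3), that number equals $L+L'$. Thus $L'-L$ is even, and by Step 1, $L$ is odd and $L'=L+2$. Then $L'+3=L+L'$, so $L=3$.

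Consequently the interior entries are either all equal, or all in $\{3,5\}$ with both values present. In the second case every entry is at most $5$.

\smallskip
{\em Step 3. The block form.} If the interior entries are equal, Step 1 places $w$ in family IV. Otherwise consider consecutive entries $c,3,5,b$, read in either direction. If $b,c\geq2$, then the types $(3,7)$ and $(5,5)$ both occur, contradicting Lemma \ref{values}(3). So every change of value among the interior entries takes place next to an end entry equal to $1$. The interior entries are therefore constant, except perhaps for the first if $L_0=1$ and the last if $L_k=1$. Since all entries are at most $5$, the word $w$ is a factor of a word in family V or VI.

\smallskip
{\em Step 4. The gap form.} Two patterns of consecutive entries are excluded, in either direction, even when the last entry of the pattern is an end entry. We take the first two entries to be interior.

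The pattern $L,L,L+2$ gives the types $(L,L,2)$ and $(L,L+2)$ in length $2L+2$. Their values are $D(L)+\frac12D(2)$ and $D(L)$, which differ. The pattern $3,5,5$ gives the types $(3,5,2)$ and $(5,5)$ in length $10$. Their values are $-45$ and $-70$.

If the interior entries are equal, Step 1 and the first exclusion place $w$ in family I or II. Otherwise the two exclusions show that the interior entries alternate between $3$ and $5$, and that an end entry next to a $5$ is at most $4$. Then $w$ is a factor of a word in family III.

\smallskip
(c)$\Rightarrow$(a). Admissibility passes to factors. So it suffices to read off from \ref{types} that each listed word has at most one type in each even length $m$, up to rotation and reversal. Below, exponents denote repetition of entries.

I. The types are $(L^j,e)$ with $j\geq0$ and $2\leq e\leq L+1$, and $m$ determines $j$.

II. The basic type needs $m\leq L+2$, and the type $(L,m-L)$ needs $m\geq L+2$. But $L+2$ is odd.

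III. In lengths $8j+2$, $8j+4$, $8j+6$, $8j+8$ the only possible types are, respectively, $((3,5)^j,2)$, $((3,5)^j,4)$, $((3,5)^j,3,3)$ and $((3,5)^{j+1})$. Here we use that a string beginning and ending with $5$ has neighbours at most $4$.

IV. The basic type needs $m\leq L^*$. For odd $j$, the type $(L^j,e)$ needs $m\geq jL+2$. Unless $L^j$ is the whole interior, it also needs $m\leq(j+1)L+L^*$. These upper bounds are odd, and each is at most the next lower bound. So no even $m$ lies in two of the ranges.

V. The basic type needs $m\leq4$, and there is only one factor of full length. In the other lengths, with $j$ odd, the string $5^j$ gives $(5^j,e)$ with $e\in\{3,5,7,9\}$, in length $5j+e$. The string $3,5^{j-1}$ gives $(3,5^{j-1},3)$ in length $5j+1$, or the type $(5^j,3)$ again.

VI. Let $p$ be the number of entries $3$. The basic type needs $m\leq4$. For odd $j$, the string $3^j$ gives $(3^j,e)$ with $e\in\{3,5,7\}$, in length $3j+e$. The string $5,3^{j-1}$ with $e=3$ gives $(3^j,5)$ again. The only other type is $(3^p,9)$ if $p$ is odd, or $(5,3^p,5)$ if $p$ is even. It is longer than all the preceding ones.
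\end{proof}

\section{Massey products and triangular representations}\label{seclifts}

\bpoint{Massey products}\label{dwyer}
Let $R$ be $\Z_\ell$ or $\Q_\ell$, and let $w$ have length $n\geq2$. Let $\cA$ be the algebra of upper triangular matrices over $R$, with rows and columns numbered $0,\ldots,n$. The $(i,j)$ entry has {\em degree} $j-i$, and we regard it as sitting at the factor $w_{i+1}\cdots w_j$. Let $\cA_d$ be the ideal of matrices supported in degrees at least $d$. Put $\tau(c)=\operatorname{diag}(c^n,\ldots,c,1)$. Conjugation by $\tau(c)$ multiplies degree $d$ by $c^d$.

Let $G$ be a profinite group with a homomorphism to $\Pi$. A {\em lift of $w$} on $G$ is a continuous homomorphism $\rho:G\to\cA^\times$ of the form $\rho(g)=u(g)\tau(\chi(g))$, where $u(g)$ is unipotent and the cocycle $u_{i-1,i}$ represents $\xi_{w_i}$ for each $i$. A {\em partial lift} is defined in the same way with $\cA/\cA_n$ in place of $\cA$. The twisted form of Dwyer's theorem (\cite{Dw}, \cite[\S2]{W1}) says:
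\begin{quote}
$\langle w\rangle\subset H^2(G,R(n))$ is defined if and only if $w$ has a partial lift, and contains $0$ if and only if $w$ has a lift.
\end{quote}
Signs of the classes play no role, since they can be changed by conjugating by a diagonal matrix with entries $\pm1$. A lift of $w$ gives a lift of each factor of $w$, by taking a submatrix and twisting.

Let $X_w$ be the degree one matrix with entry $1$ at the letters $x$ of $w$ and $0$ elsewhere, and define $Y_w$ likewise. We write $N$ also for the shift matrix $X_w+Y_w$. The entry of $P(X_w,Y_w)$ at a factor $u$ is $P[u]$. The entry of $[N^d,X_w]$ at a factor of length $d+1$ is $\pm1$ if the factor is mixed, and $0$ otherwise. So $N^d$ commutes with $X_w$ and $Y_w$ exactly when $d$ is a period.

\bpoint{Lifts over $\Q_\ell$}
The following lemma explains the appearance of mixed factors.

\tpoint{Lemma}\label{solve}{\em Let $d$ be odd, with $3\leq d<n$. The equations
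\begin{equation}\label{S}
[S,X_w]=0,\qquad [S,Y_w]=[Y_w,\psi_d(X_w,Y_w)]
\end{equation}
have a solution $S$ of degree $d$ if and only if $F_{d+1}$ is constant on the mixed factors of $w$ of length $d+1$.}

\begin{proof}
Write $q$ for $q(X_w,Y_w)$. Since $[Y,\psi_d]=[N,q]$, the sum of the two equations says that $S+q$ commutes with $N$. This means that $S=\lambda N^d-q$ for a scalar $\lambda$. The remaining condition is $\lambda[N^d,X_w]=[q,X_w]$. By (\ref{Fdef}), we have $F[xu]=F[ux]=q[u]$. So the entry of $[q,X_w]$ at a factor $v$ of length $d+1$ is $F[v]$ times the entry of $[N^d,X_w]$ there. The condition is therefore that $F[v]=\lambda$ for every mixed $v$.
\end{proof}

\tpoint{Proposition}\label{rational}{\em Let $R=\Q_\ell$.
\begin{enumerate}
\item If $w$ is admissible, then it has a lift $\rho$ on $\Pi$ such that $\rho(\pi)$ commutes with $N^d$ for every period $d$.
\item If $w$ has a partial lift on $\pi\rtimes G_\Q$, then $w$ is admissible.
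\end{enumerate}}

\begin{proof}
(1) By Proposition \ref{list} and Lemma \ref{solve}, choose a solution $S_d$ of (\ref{S}) for each odd $d$ with $3\leq d<n$. Put $S_d=0$ for $d\geq n$. Since $\fp$ and $\fu$ are free, the assignment $X\mapsto X_w$, $Y\mapsto Y_w$, $\sigma_d\mapsto S_d$ is a graded homomorphism $\fp\rtimes\fu\to\cA_1$. Exponentiate it, let $\Gm$ act through $\tau$, and compose with the map in (M1). The result is the required lift.

(2) Work modulo terms of degree greater than $n$ in $\fp$ and $\fu$. The partial lift $\rho$ induces a Lie homomorphism $\varphi:\fp\to\cA_1/\cA_n$. Let $H$ be the algebraic group of pairs
\[
(h,b)\in(\exp\fu\rtimes\Gm)\times(\cA/\cA_n)^\times
\]
such that $\varphi\circ h=\Ad(b)\circ\varphi$ and $b$ has diagonal $\tau(c)$, where $c$ is the image of $h$ in $\Gm$. Each $g\in G_\Q$ gives a point of $H$, with $b=\rho(g)$. By the density in (M1), $H$ maps onto $\exp\fu\rtimes\Gm$.

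The kernel of this map is unipotent, so the subgroup $\Gm$ lifts to $H$. After conjugating $\rho$ by a unipotent element, the second component of the lift is $\tau$. Then $\varphi$ is graded, so $\varphi(X)=X_w$ and $\varphi(Y)=Y_w$. The Lie algebra of $H$ is graded too, so $\sigma_d$ lifts to an element $(\sigma_d,S)$ with $S$ of degree $d$. This $S$ solves (\ref{S}) modulo $\cA_n$.

Lemma \ref{solve} now gives condition (b) of Proposition \ref{list} for $m<n$. For $m\geq n$ that condition is vacuous.
\end{proof}

\bpoint{Lifts over $\Z_\ell$}\label{Pj}
To avoid factorials in denominators, we use the modules $P_j=\Z_\ell[T]/(T^{j+1})$. Such modules were applied to Massey products in \cite{Sh} and \cite{LLSWW}. Let $h\in\Pi$ act on $P_j$ by
\[
f(T)\longmapsto(1+T)^{\xi_x(h)}f\bigl((1+T)^{\chi(h)}-1\bigr).
\]
In the basis $T^j,\ldots,T,1$ this action has the form $u(h)\tau(\chi(h))$. The entry of $u$ linking $T^i$ to $T^{i+1}$ is
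\begin{equation}\label{super}
\xi_x+i\,(\chi-1)/2 .
\end{equation}
The cocycle $(\chi-1)/2$ represents the Kummer class of $-1$, which is zero for odd $\ell$. So for odd $\ell$, the module $P_n$ is a lift of $x^n$. Using $\xi_y$ instead gives a lift of $y^n$.

\tpoint{Proposition}\label{integral}{\em If $\ell$ is odd and $n\leq\ell$, then every admissible word of length $n$ has a lift over $\Z_\ell$ on $\Pi$.}

\begin{proof}
By \ref{Pj} we may assume that $w$ is not constant, so that $1$ is not a period. Let $\rho$ be the lift over $\Q_\ell$ from Proposition \ref{rational}(1), and let $s$ be the section of \ref{pi} attached to $\nu$. We modify $\rho$ until it preserves a suitable lattice.

\smallskip
{\em Normalization.} Since $\log\rho(\nu)\equiv N$ modulo $\cA_2$, we may conjugate by a unipotent matrix so that $\log\rho(\nu)=N$. Then
\[
\rho(s(g))=\exp\Bigl(\sum_{d=1}^nc_d(g)N^d\Bigr)\tau(\chi(g))
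\]
for cocycles $c_d:\Gamma\to\Q_\ell(d)$.

The centralizer of $\rho(\pi)$ now lies in $\Q_\ell[N]$. For each period $d$, it contains an element with leading term $N^d$. It is normalized by $\rho(s(g))$, hence stable under $N\mapsto\chi(g)N$, hence graded. So it still contains $N^d$ for each period $d$. We may therefore multiply $\rho$ by the cocycle $\exp(-c_dN^d)$, inflated to $\Pi$. In this way we arrange that $c_d=0$ for all periods $d$. This does not change $\rho|_\pi$ or the superdiagonal.

Identify $\Q_\ell^{n+1}$ with $\Q_\ell[N]/(N^{n+1})$. Put $T=e^N-1$, and let $\cO\subset\cA$ be the stabilizer of the lattice $\Z_\ell[T]/(T^{n+1})$. The ring $\cO$ contains $\tau(\chi(g))$, and it contains $\exp(cN)=(1+T)^c$ for $c\in\Z_\ell$. For $d\geq2$ it also contains $\exp(cN^d)$. Indeed, since $n\leq\ell$, neither the expansion of $N^d$ in powers of $T$ nor this exponential has a denominator divisible by $\ell$.

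\smallskip
{\em Induction.} We show for $1\leq d\leq n$ that, after conjugating $\rho$ by an element of $\exp(N\Q_\ell[N])$,
\begin{equation}\label{ind}
c_1,\ldots,c_{d-1}\text{ take values in }\Z_\ell,\qquad \rho(\pi)\subset\cO+\cA_{d+1},
\end{equation}
with $c_j$ still zero for all periods $j$. This holds for $d=1$. Assume it for some $d<n$. Reducing $\rho$ gives a homomorphism
\[
\alpha:\pi\longrightarrow(\cO+\cA_{d+1})/(\cO+\cA_{d+2})\cong(\Q_\ell/\Z_\ell)^{n-d}
\]
with $\alpha(\nu)=0$. Put $a=\alpha(\gamma_0)=-\alpha(\gamma_1)$ and $\mu=[N^d,X_w]$.

The element $s(g)$ acts on $\pi^{\mathrm{ab}}$ by $\chi(g)$. Also $\rho(s(g))$ is the product of $\exp(\sum_{j\geq d}c_j(g)N^j)$ and an element of $\cO^\times$. Computing $\alpha(s(g)\gamma_0s(g)^{-1})$ in two ways gives
\begin{equation}\label{key}
(\chi(g)^d-1)\,a+c_d(g)\,\mu=0\quad\text{in }(\Q_\ell/\Z_\ell)^{n-d}.
\end{equation}

If $d$ is a period, then $c_d=0$. If not, some coordinate of $\mu$ is $\pm1$. Conjugation by $\exp(bN^d)$ adds $b\mu$ to $a$, preserves (\ref{ind}), and changes no $c_j$ other than $c_d$. So we may make that coordinate of $a$ zero, and then (\ref{key}) shows that $c_d$ takes values in $\Z_\ell$. In both cases $(\chi(g)^d-1)a=0$ for all $g$. It follows that $a=0$, unless $d=\ell-1$ and $n=\ell$.

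In that last case $a$ has a single coordinate. We have already made it zero unless $d$ is a period, that is, unless $w_1=w_n$. Suppose that $w_1=w_n=y$; for $x$, use $\gamma_1$ in place of $\gamma_0$ in what follows. Choose $g\in\Gamma$ with $\chi(g)$ of infinite order. The matrix $\log\rho(\gamma_0)$ is an eigenvector of $\Ad\rho(g)$ with eigenvalue $\chi(g)$. Conjugating $\rho(g)$ to $\tau(\chi(g))$ shows that $\log\rho(\gamma_0)$ is conjugate to $X_w$. So the rank of $\rho(\gamma_0)-1$ is the number $e$ of letters $x$ in $w$.

Write $\rho(\gamma_0)-1$ in the basis $T^n,\ldots,1$. All its entries are integral except perhaps the corner. Its $e\times e$ submatrix with rows $i-1$ and columns $i$, for $w_i=x$, is unitriangular and involves neither row $0$ nor column $n$. Bordering it by that row and column gives a vanishing minor, which expresses the corner as an integer polynomial in the other entries. Hence $a=0$, and the induction is complete.

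\smallskip
For $d=n$, (\ref{ind}) and $c_n=0$ give $\rho(\Pi)\subset\cO$. The basis $T^n,\ldots,1$ differs from the original basis by a unipotent matrix. So the superdiagonal classes are the $\xi_{w_i}$ in $H^1(\Pi,\Q_\ell(1))$. For odd $\ell$, the group $H^1(\Pi,\Z_\ell(1))$ is torsion free, because $H^0(\Pi,\Q_\ell/\Z_\ell(1))=0$. The classes therefore agree integrally.
\end{proof}

\bpoint{Small primes}
We first show that the bound in Proposition \ref{integral} is sharp. We then give two constructions which need no bound.

\tpoint{Proposition}\label{sharp}{\em Let $\ell$ be odd and put $u=(xy)^{(\ell-1)/2}$. A word containing the factor $xuy$ has no partial lift over $\Z_\ell$ on $\pi\rtimes G_\Q$.}

\begin{proof}
Suppose that $\rho$ is such a partial lift, and reduce it modulo $\ell$. Since $n>\ell$, the entries of degree $\ell$ survive in $\cA/\cA_n$. Let $I$ be the augmentation ideal of $\F_\ell[[\pi]]$. The associated graded ring is $\F_\ell\langle X,Y\rangle$, where $X,Y$ are the classes of $\gamma_0-1,\gamma_1-1$.

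Choose an element of $G_\Q$ whose cyclotomic character generates $\Z_\ell^\times$. Write it as $\delta g$, the product of its commuting prime-to-$\ell$ and pro-$\ell$ parts. Then $\chi(\delta)$ has order $\ell-1$, and $\chi(g)=1+c\ell$ with $c$ a unit. The element $\delta$ acts semisimply on each $\F_\ell[[\pi]]/I^j$, and acts on $I^j/I^{j+1}$ by $\chi(\delta)^j$. The element $g$ commutes with $\delta$ and acts trivially on $I^j/I^{j+1}$. Hence $(g-1)I^j\subset I^{j+\ell-1}$, and $g-1$ induces a derivation $\partial$ of degree $\ell-1$ of $\F_\ell\langle X,Y\rangle$.

Similarly $\rho(g)-1\in\cA_{\ell-1}$. Let $S$ be its part of degree $\ell-1$. Then
\begin{equation}\label{Sl}
[S,X_w]=(\partial X)(X_w,Y_w),\qquad [S,Y_w]=(\partial Y)(X_w,Y_w).
\end{equation}

From $g(\gamma_0)=\gamma_0^{1+c\ell}$ we get $\partial X=cX^\ell$. For $\gamma=\gamma_1$ or $\nu$, write $g(\gamma)=h^{-1}\gamma^{1+c\ell}h$ with $h\in\pi$. Then $h$ commutes with $\gamma$ modulo $I^\ell$. A leading term of $h-1$ of degree less than $\ell$ is a Lie polynomial. If its degree is less than $\ell-1$, it commutes with $Y$, respectively $N$, and so is a multiple of that element. Such a term can be removed by multiplying $h$ by a power of $\gamma$. Thus we may take $h\in1+I^{\ell-1}$, and
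\[
\partial Y=cY^\ell+[Y,\psi],\qquad \partial N=cN^\ell+[N,q]
\]
for some Lie polynomials $\psi,q$ of degree $\ell-1$. Since $\partial N=\partial X+\partial Y$,
\[
[X,q]+[Y,q-\psi]=c\,(X^\ell+Y^\ell-N^\ell).
\]
Reversal negates $q$ and $\psi$. The coefficients of the palindromes $ux$ and $yu$ therefore give $-2q[u]=-c$ and $2(q-\psi)[u]=-c$. Hence $\psi[u]=c$.

Let $S_u$ be the entry of $S$ at the middle factor $u$ of $xuy$. The first equation of (\ref{Sl}), at the factor $xu$, gives $S_u=0$. The second, at the factor $uy$, gives $S_u=-\psi[u]=-c$. This is a contradiction.
\end{proof}

\tpoint{Proposition}\label{allprimes}{\em Let $R=\Z_\ell$.
\begin{enumerate}
\item For odd $\ell$, every word $x^ayx^b$ has a lift on $\Pi$. For $\ell=2$ the same holds if the Kummer class of $-1$ is added to $\xi_x$ at the letters whose distance from $y$ is even.
\item For every $\ell$, every alternating word has a lift on $\Pi$.
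\end{enumerate}}

\begin{proof}
(1) Let $M'=P_a(b+1)$ and $M''=\Hom(P_b,\Z_\ell)(b)$. Define $\varepsilon:M''\to M'$ by $\varepsilon(\phi)=\phi(1)\cdot1$. Then $g\varepsilon g^{-1}=\chi(g)\varepsilon$ for $g\in\Gamma$. Let $\gamma_0$ and $\Gamma$ act diagonally on $M'\oplus M''$, and let $\gamma_1$ act by $1+\varepsilon$.

As in \cite{W1}, the element $f_g\in[\pi]_2$ acts through the abelian group $1+\Hom(M'',M')$, and so its action commutes with that of $\gamma_1$. The relations of \ref{pi} therefore hold, and we have a representation of $\Pi$. Use the basis $T^a,\ldots,1$ of $M'$, followed by the basis of $M''$ dual to $1,\ldots,T^b$. The superdiagonal entry joining the two summands is $\xi_y$. The others are given, up to sign, by (\ref{super}).

(2) Write $\Z_\ell[[\pi]]=\Z_\ell\langle\langle A,B\rangle\rangle$, with $A=\gamma_0-1$ and $B=\gamma_1-1$. Let $\pi$ act by left multiplication and $\Gamma$ by automorphisms. Let $J$ be the closed span of the monomials which contain $A^2$ or $B^2$, or end in $A$, or have degree greater than $n$. By \ref{pi}, $J$ is a $\Gamma$-stable left ideal.

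The quotient by $J$ has basis $v_n,\ldots,v_0$, where $v_0=1$, $v_1=B$, $v_2=AB$, $v_3=BAB$, and so on. Modulo $A^2$, $B^2$ and terms of degree at least $3$, we have $g(A)=\chi(g)A$ and $g(B)=\chi(g)B$. So $g(v_j)=\chi(g)^jv_j$ modulo terms of degree at least $j+2$. The quotient is thus a lift of the alternating word of length $n$ ending in $y$. Every alternating word is a factor of such a word.
\end{proof}

\section{Application to $\pi_1$ sections and Massey products in Galois cohomology}\label{secapp}

\bpoint{Notation}
Let $k$ be a field of characteristic different from $\ell$. It determines a homomorphism $G_k\to\Gamma$. A class in $H^1(G_k,\pi/[\pi]_{n+1})$, for instance one coming from a $\pi_1$ section, gives classes $\xi_x,\xi_y$ in $H^1(G_k,\Z_\ell(1))$, and hence a Massey product $\langle w\rangle$. We write $\langle w\rangle_z$ for the product attached to $z\in k-\{0,1\}$. It is obtained by substituting $z$ for $x$ and $1-z$ for $y$.

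The next lemma shows that at the generic point, a defining system cannot acquire extra ramification.

\tpoint{Lemma}\label{generic}{\em Let $k=\Q(t)$ and $z=t$. Every partial lift of $w$ on $G_k$, over $\Z_\ell$ or $\Q_\ell$, factors through $\pi\rtimes G_\Q$.}

\begin{proof}
Let $\iota$ be an inertia element at a closed point of $\mathbb P^1_\Q$ other than $0,1,\infty$. The residue field is a number field. So the decomposition group contains an element $g$ with $\chi(g)$ of infinite order, and $\Ad\rho(g)$ multiplies $\log\rho(\iota)$ by $\chi(g)$.

The classes of $t$ and $1-t$ are unramified at this point, so $\log\rho(\iota)\in\cA_2/\cA_n$. The eigenvalues of $\Ad\rho(g)$ on that space are $\chi(g)^j$ with $j\geq2$. Hence $\rho(\iota)=1$, and $\rho$ factors through the fundamental group of $\mathbb P^1_\Q-\{0,1,\infty\}$. The image of the geometric fundamental group is compact and unipotent, hence pro-$\ell$.
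\end{proof}

\tpoint{Theorem}\label{main}{\em Let $w$ be a word of length $n\geq2$. Take coefficients in $\Z_\ell$ with $\ell$ odd and $\ell\geq n$, or in $\Q_\ell$ with $\ell$ arbitrary. The following are equivalent.
\begin{enumerate}
\item[(a)] $w$ is admissible, that is, it occurs in the list of Proposition \ref{list}.
\item[(b)] $\langle w\rangle$ contains $0$ for every field $k$ of characteristic different from $\ell$ and every class in $H^1(G_k,\pi/[\pi]_{n+1})$.
\item[(c)] $\langle w\rangle_z$ contains $0$ for every such $k$ and every $z\in k-\{0,1\}$.
\item[(d)] $\langle w\rangle_t$ is defined over $\Q(t)$.
\end{enumerate}
The implication {\rm(d)}$\Rightarrow${\rm(a)} holds with $\Z_\ell$ coefficients for every $\ell$.}

\begin{proof}
Assume (a). Propositions \ref{rational}(1) and \ref{integral} give a lift on $\Pi$. It kills $[\pi]_{n+1}$, since $\pi$ acts by unipotent matrices of size $n+1$. A class as in (b) gives a homomorphism $G_k\to(\pi/[\pi]_{n+1})\rtimes\Gamma$. Composing the two and applying \ref{dwyer} proves (b).

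The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are immediate. A partial lift over $\Z_\ell$ is also one over $\Q_\ell$. So (d)$\Rightarrow$(a) follows, for every $\ell$, from Lemma \ref{generic} and Proposition \ref{rational}(2).
\end{proof}

\tpoint{Theorem}\label{small}{\em Take coefficients in $\Z_\ell$.
\begin{enumerate}
\item Let $\ell$ be odd. For every $n>\ell$ there is an admissible word $w$ of length $n$ such that $\langle w\rangle_t$ is not defined over $\Q(t)$.
\item Let $\ell$ be odd. Statements {\rm(b)} and {\rm(c)} of Theorem \ref{main} hold for all words $x^ayx^b$ and all alternating words, of any length.
\item Let $\ell=2$. Each of the statements {\rm(b)} and {\rm(c)} holds if and only if $w$ is alternating. Moreover, for all $a$ and $b$, the product
\[
\langle(-1)^{a-1}z,\ldots,-z,\,z,\,1-z,\,z,\,-z,\ldots,(-1)^{b-1}z\rangle
\]
of order $a+b+1$ contains $0$.
\end{enumerate}}

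\begin{proof}
The word $xuy$ of Proposition \ref{sharp} has block form $(1,\ell-1,1)$ and length $\ell+1$. It is a factor of arbitrarily long words in family IV. So (1) follows from that proposition and Lemma \ref{generic}.

The vanishing statements in (2) and (3) follow from Proposition \ref{allprimes}, as in the proof of Theorem \ref{main}. A word which is not alternating contains $xx$ or $yy$. A lift of it would force $t\cup t$ or $(1-t)\cup(1-t)$ to vanish. Both are non-zero modulo $2$ over $\Q(t)$, since they have residue $-1$ at $t=0$ and $t=1$ respectively.
\end{proof}

\epoint{Example} Every word of length at most $4$ is admissible. In length $5$ the only exceptions are $xxxyy$, $xxyyy$, $yyyxx$ and $yyxxx$. Thus
\[
\langle t,t,t,1-t,1-t\rangle
\]
is undefined over $\Q(t)$ for every $\ell$, although for odd $\ell$ all cup products of its entries vanish. The obstruction comes from $\sigma_3$. The product $\langle z,z,1-z,1-z\rangle$ always contains $0$ for $\ell\geq5$, but it is undefined at the generic point for $\ell=2$ and $3$.

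\epoint{Remark} The words of \cite{W1} and \cite{W2} are factors of the periodic words $(x^ay)^\infty$. Theorem \ref{main} applies to every prime $\ell>n$, so it settles all words for the coefficient rings $\Z^\Sigma$ used in those papers.

\epoint{Remark}\label{finite} Our vanishing results may be reduced modulo $\ell^e$. The non-existence results may not, because the proof of Lemma \ref{generic} needs $\ell$-adic coefficients. We make no claim about inadmissible words with finite coefficients.

With finite coefficients and suitable roots of unity, products with all but one entry equal are studied in \cite{Sh}, \cite{MT} and \cite{LLSWW}. The Massey vanishing conjecture asserts that a defined product of order $n\geq3$ with $\F_\ell$ coefficients contains $0$. It is known for $n=3$ \cite{EM, MT}, for number fields \cite{HW}, and for $n=4$, $\ell=2$ \cite{MS}. Those theorems take the product to be defined, whereas Theorem \ref{main} decides when it is. The implication (d)$\Rightarrow$(c) is an $\ell$-adic analogue of the conjecture for the generic Steinberg pair.

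\end{document}
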